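\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsthm,amsmath,amssymb,bm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cond}[prop]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Beta}{\mathrm{beta}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[1]{\lfloor #1 \rfloor}
\renewcommand{\Pr}{\mathbb{P}}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{Exact conditions and optimal rates for smooth, possibly data-adaptive empirical copula processes}
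\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kojadinovic and Yi showed that the sequential processes built from a broad class of smooth copula estimators, including the empirical beta copula, are asymptotically equivalent to the classical sequential empirical copula process. They assumed continuous partial derivatives for the copula and a variance bound for the smoothing distributions. Each of these two assumptions is replaced here, in turn, by the weakest possible one. For the copula, this is smoothness in the sense of Zygmund, which does not entail differentiability. The copulas for which the classical and the smooth processes have continuous weak limits are also characterized. In particular, for independent observations, the empirical beta copula process converges weakly if and only if Segers' condition holds. Finally, for independent observations from an arbitrary copula, the almost sure rate in the equivalence is determined up to constants. As a consequence, the rate $n^{-1/6}$ in Stute's representation for the smooth processes improves to the rate known for the classical process.
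\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Xc_{1:n}=(\bm X_1,\dots,\bm X_n)$ be consecutive observations of a stationary time series in $\R^d$, $d\ge2$, with continuous marginal distribution functions (d.f.s) $F_1,\dots,F_d$. The dependence between the components is described by a unique copula $C$ \cite{Skl59}, namely the d.f.\ of the unobservable vectors $\bm U_i=(F_1(X_{i1}),\dots,F_d(X_{id}))$.

The standard estimator of $C$ is the empirical copula \cite{Rus76,Deh79}. Its smooth competitors include empirical Bernstein copulas \cite{SanSat04} and the empirical beta copula \cite{SegSibTsu17}. Kojadinovic and Yi \cite{KojYi22} embedded these in a class of estimators obtained by averaging the empirical copula over smoothing distributions that may depend on the data. Extending \cite{SegSibTsu17}, they proved that the resulting sequential processes are asymptotically equivalent to the classical one of \cite{BucKoj16}. Their theorem has three hypotheses: the condition of Segers \cite{Seg12} on the partial derivatives of $C$, a bound on the variances of the smoothing distributions, and weak convergence of the classical process to a continuous limit.

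Later work has kept these hypotheses or strengthened them. The resampling results of \cite{KojYi23} rest on the same theorem. For independent and identically distributed (i.i.d.) observations, and under growth conditions on the second-order derivatives of $C$, Kojadinovic \cite{Koj22} obtained Stute's representation \cite{Stu84,Seg12} for the smooth processes. Its rate is $n^{-1/6}$ for the empirical beta copula and its data-adaptive versions. The same second-order conditions underlie the weighted convergence of the empirical beta copula process in \cite{BerSeg18}. Without Segers' condition, the classical process was studied in \cite{BucSegVol14} in a topology weaker than the uniform one. It is observed in \cite{Seg12} that the condition is needed for the usual candidate limit to exist and be continuous. As far as we know, it has not been determined whether it is needed for weak convergence itself, or for the equivalence.

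In this work, we answer these two questions and find the optimal rate. The equivalence is governed by Zygmund's notion of smoothness \cite{Zyg45}, and it can hold even when neither process converges. Weak convergence is governed by strict differentiability of $C$ along the directions in which the marginal empirical processes fluctuate. For the empirical beta copula of an i.i.d.\ sample, the two requirements together amount exactly to Segers' condition. The optimal rate is expressed through a Ditzian--Totik modulus \cite{DitTot87}. That second differences govern Bernstein approximation of a fixed function is classical \cite{Dit86,DitZho93}. Here we also have to handle the random displacement caused by the ranks, and smoothing distributions with arbitrary, data-dependent copulas.

The text is arranged as follows. Section~\ref{sec:setting} recalls the estimators and gives an expansion valid for every copula. Asymptotic equivalence is characterized in Section~\ref{sec:equiv} and weak convergence in Section~\ref{sec:wc}. Rates are the subject of Section~\ref{sec:rates}. The proofs are gathered in four appendices.

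\section{Smooth empirical copulas and related sequential processes}
\label{sec:setting}

We write $|\cdot|$ for the $\ell^1$ norm on $\R^d$, $\bm e_1,\dots,\bm e_d$ for the canonical basis and $\|\cdot\|$ for the supremum norm of a function over its index set. Probabilities are outer probabilities when needed. A sequence of processes \emph{has a continuous weak limit} if it converges weakly ($\leadsto$) for the supremum norm, in the sense of \cite{vanWel96}, to a process with continuous trajectories. Copulas and empirical copulas are regarded as d.f.s on $\R^d$, so that $|C(\bm x)-C(\bm y)|\le|\bm x-\bm y|$ on all of $\R^d$. Let $\varphi(x)=\sqrt{x(1-x)}$ on $[0,1]$ and $\varphi=0$ elsewhere. Then
\begin{equation}
\label{eq:phi}
|\varphi(x)^2-\varphi(y)^2|\le|x-y|,\qquad|\varphi(x)-\varphi(y)|\le|x-y|^{1/2}.
\end{equation}
Put $D_{\bm u}=\mathrm{diag}\{\varphi(u_1),\dots,\varphi(u_d)\}$ and $J(\bm u)=\{j:0<u_j<1\}$. The space of vectors whose coordinates outside $J$ vanish is denoted by $\R^J$.

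Consider a substretch $\Xc_{k:l}=(\bm X_k,\dots,\bm X_l)$ of length $m=l-k+1$, and let $\bm R_i^{k:l}$ be the vector of componentwise maximal ranks of $\bm X_i$ in it. For each $\bm x\in(\R^d)^m$ and $\bm u\in[0,1]^d$, let $\nu_{\bm u}^{\bm x}$ be the law of a $[0,1]^d$-valued random vector $\bm W_{\bm u}^{\bm x}=(W_{1,u_1}^{\bm x},\dots,W_{d,u_d}^{\bm x})$ with mean $\bm u$. As in \cite{KojYi22}, the law of the $j$th component depends on $\bm u$ only through $u_j$. The empirical copula and its smooth version are
\[
C_{k:l}(\bm u)=\frac1m\sum_{i=k}^l\1(\bm R_i^{k:l}/m\le\bm u),\qquad
C_{k:l}^\nu(\bm u)=\int C_{k:l}(\bm w)\,\dd\nu_{\bm u}^{\Xc_{k:l}}(\bm w).
\]
Dirac measures give back $C_{k:l}$. If the $mW_{j,u_j}^{\bm x}$ are independent and Binomial$(m,u_j)$, one obtains the empirical beta copula $C_{k:l}^\Beta$.

Let $\Delta=\{(s,t):0\le s\le t\le1\}$ and $\ell_n=\ell_n(s,t)=(\ip{nt}-\ip{ns})/\sqrt n$. For $(s,t,\bm u)\in\Delta\times[0,1]^d$, with $k=\ip{ns}+1$ and $l=\ip{nt}$, define
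\begin{gather*}
\Cb_n(s,t,\bm u)=\ell_n\{C_{k:l}(\bm u)-C(\bm u)\},\qquad
\Cb_n^\nu(s,t,\bm u)=\ell_n\{C_{k:l}^\nu(\bm u)-C(\bm u)\},\\
\Bb_n(s,t,\bm u)=\frac1{\sqrt n}\sum_{i=k}^l\{\1(\bm U_i\le\bm u)-C(\bm u)\}.
\end{gather*}
All expressions carrying the factor $\ell_n$ are zero when $\ell_n=0$. Let $\bm u^{(j)}$ have $j$th coordinate $u_j$ and all other coordinates $1$. For a function $g$ of $\bm u$, and possibly of $(s,t)$, we set $g^\flat(\bm u)=(g(\bm u^{(1)}),\dots,g(\bm u^{(d)}))$.

\begin{cond}[Smooth partial derivatives]
\label{cond:pd}
For each $j$, $\dot C_j=\partial C/\partial u_j$ exists and is continuous on $V_j=\{\bm u\in[0,1]^d:0<u_j<1\}$.
\end{cond}

\begin{cond}[Variance condition with exponent $\gamma\in(0,2)$]
\label{cond:var}
For some $\kappa>0$ and all $m$, $\bm x\in(\R^d)^m$, $j$ and $u\in[0,1]$, $\Var(W_{j,u}^{\bm x})\le\kappa m^{-\gamma}\varphi(u)^2$.
\end{cond}

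\begin{cond}[Weak convergence of $\Bb_n$]
\label{cond:B}
The process $\Bb_n$ has a continuous weak limit $\Bb_C$, which is centered and Gaussian.
\end{cond}

Condition~\ref{cond:B} places no restriction on $C$. It holds for i.i.d.\ observations, and whenever the strong mixing coefficients are $O(r^{-a})$ with $a>1$ \cite{Buc15}. The theorem of \cite{KojYi22} states that
\begin{equation}
\label{eq:equiv}
\|\Cb_n^\nu-\Cb_n\|=o_\Pr(1)
\end{equation}
if Condition~\ref{cond:pd} holds, Condition~\ref{cond:var} holds with $\gamma=1$, and $\Cb_n$ has a continuous weak limit.

Our starting point is an expansion in which $C$ is not linearized. In the unsmoothed case, this is also the point of view of \cite{BucSegVol14}. The proof is given in Appendix~\ref{app:exp}.

\begin{prop}[Expansion for an arbitrary copula]
\label{prop:exp}
Assume that
\begin{equation}
\label{eq:first}
\sup_{m}\ \sup_{\bm x\in(\R^d)^m}\ \sup_{j,u}\ \sqrt m\,\Ex|W_{j,u}^{\bm x}-u|<\infty .
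\end{equation}
Under Condition~\ref{cond:B}, uniformly in $(s,t,\bm u)$,
\begin{equation}
\label{eq:exp}
\Cb_n^\nu(s,t,\bm u)=\Bb_n(s,t,\bm u)+\ell_n\int\big[C\{\bm w-\Bb_n^\flat(s,t,\bm u)/\ell_n\}-C(\bm u)\big]\,\dd\nu_{\bm u}^{\Xc_{k:l}}(\bm w)+o_\Pr(1).
\end{equation}
If, instead, $\Cb_n$ has a continuous weak limit, \eqref{eq:exp} holds with $\Cb_n$ in place of $\Bb_n$ and $\bm0$ in place of $\Bb_n^\flat$.
\end{prop}

\section{Necessary and sufficient conditions for asymptotic equivalence}
\label{sec:equiv}

\subsection{The condition on the copula}

\begin{cond}[Zygmund smoothness]
\label{cond:Z}
For each $j$ and $\delta\in(0,1/2)$, as $h\downarrow0$,
\[
\sup_{\bm u\in[0,1]^d:\ \delta\le u_j\le1-\delta}|C(\bm u+h\bm e_j)-2C(\bm u)+C(\bm u-h\bm e_j)|=o(h).
\]
\end{cond}

Condition~\ref{cond:pd} implies Condition~\ref{cond:Z}, by uniform continuity of $\dot C_j$ on compact subsets of $V_j$. For a converse to~\eqref{eq:equiv}, we need to know that some smoothing does take place. Recall that the Wasserstein distance between two laws is the infimum of $\Ex|\bm Y-\bm Y'|$ over their couplings.

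\begin{cond}[Local limit of the smoothing distributions]
\label{cond:loc}
There is an integrable centered random vector $\bm Z$ such that the Wasserstein distance between the image of $\nu_{\bm u}^{\Xc_{1:n}}$ under $\bm w\mapsto\sqrt n(\bm w-\bm u)$ and the law of $D_{\bm u}\bm Z$ is $o_\Pr(1)$, uniformly in $\bm u\in[0,1]^d$.
\end{cond}

We call $\bm Z$ \emph{aperiodic} if its support generates a dense subgroup of $\R^d$, and we put
\[
H_n(\bm v)=\sqrt n\,\{\Ex\,C(\bm v+D_{\bm v}\bm Z/\sqrt n)-C(\bm v)\}.
\]
The next theorem is proven in Appendix~\ref{app:equiv}.

\begin{thm}[Exact condition on the copula]
\label{thm:Z}
Let Condition~\ref{cond:var} hold with $\gamma=1$. Assume either Condition~\ref{cond:B} or that $\Cb_n$ has a continuous weak limit.
\begin{enumerate}
\item[(i)] Condition~\ref{cond:Z} implies~\eqref{eq:equiv}.
\item[(ii)] Under Condition~\ref{cond:loc}, for every copula, $\sqrt n\,\|C_{1:n}^\nu-C_{1:n}\|=\|H_n\|+o_\Pr(1)$.
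\item[(iii)] Under Condition~\ref{cond:loc} with $\bm Z$ aperiodic, each of~\eqref{eq:equiv}, $\sqrt n\,\|C_{1:n}^\nu-C_{1:n}\|=o_\Pr(1)$ and $\|H_n\|\to0$ is equivalent to Condition~\ref{cond:Z}.
\end{enumerate}
\end{thm}

\begin{remark}
\label{rem:examples}
The estimators proposed in \cite{KojYi22} use scaled binomial, scaled beta-binomial or beta margins with variance $\rho\varphi(u_j)^2/n$ for a fixed $\rho$. (For beta margins, a correction of order $1/n$ is added.) Their survival copula does not depend on $\bm u$. It is either the independence copula or, in the absence of ties, $C_{1:n}^\Beta$, which is uniformly consistent by Proposition~\ref{prop:exp}. Let $\bar C$ be its limit. If $\bm u_n\to\bm u$, the $j$th rescaled margin at $\bm u_n$ tends to $N(0,\rho\varphi(u_j)^2)$ and has bounded second moments. Hence Condition~\ref{cond:loc} holds, and $\bm Z$ has $N(0,\rho)$ margins and survival copula $\bar C$. This vector is aperiodic as soon as the support of $\bar C$ has positive Lebesgue measure. For the empirical beta copula, $\bm Z$ is standard normal, so part~(iii) applies whatever $C$ is.
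\end{remark}

\begin{remark}
\label{rem:loglog}
Condition~\ref{cond:Z} is strictly weaker than Condition~\ref{cond:pd}, as a classical kind of example shows. Let $\lambda(y)=\log\log(e/|y-1/2|)$, $f(x)=\int_0^x\sin\lambda(y)\,\dd y$ and $a(x)=\{f(x)-xf(1)\}/2$. As $|a'|\le1$ and $a(0)=a(1)=0$, the function $C(u_1,u_2)=u_1u_2+a(u_1)u_2(1-u_2)$ is a copula. It violates Condition~\ref{cond:pd}, since $a'$ has no limit at $1/2$.

The second difference of $f$ at $x=1/2+z$ with step $h$ is at most $\int_0^h|\lambda(x+r)-\lambda(x-r)|\,\dd r$ in absolute value. If $|z|\ge\sqrt h$, this is $O(h^{3/2})$. Otherwise, for small $h$, it is at most
\[
\frac2{\log(1/h)}\int_0^h\Big|\log\frac{|z+r|}{|z-r|}\Big|\,\dd r=O\{h/\log(1/h)\},
\]
uniformly in $z$. Thus Condition~\ref{cond:Z} holds, and so does~\eqref{eq:equiv} for i.i.d.\ data. Yet $\Cb_n$ has no continuous weak limit in this example, by Corollary~\ref{cor:pd} and Lemma~\ref{lem:full} below.
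\end{remark}

\subsection{The condition on the smoothing distributions}

We now keep Condition~\ref{cond:pd} and ask what remains of the variance condition.

\begin{cond}[Moment condition]
\label{cond:mom}
The bound~\eqref{eq:first} holds. Moreover, for each $j$ and all sequences $m_q\to\infty$, $\bm x_q\in(\R^d)^{m_q}$ and $u_q\in[0,1]$,
\[
\sqrt{m_q}\,\Var(W_{j,u_q}^{\bm x_q})\to0,\qquad\text{and}\qquad\sqrt{m_q}\,\Ex|W_{j,u_q}^{\bm x_q}-u_q|\to0\ \text{ if }\varphi(u_q)\to0 .
\]
\end{cond}

The variances thus need only be $o(m^{-1/2})$ instead of $O(m^{-1})$. The following result is also proven in Appendix~\ref{app:equiv}.

\begin{thm}[Exact condition on the smoothing distributions]
\label{thm:mom}
(i) Assume either Condition~\ref{cond:B} or that $\Cb_n$ has a continuous weak limit. Then Conditions~\ref{cond:pd} and~\ref{cond:mom} imply~\eqref{eq:equiv}.

(ii) Suppose that the smoothing distributions depend on the data only through the sample size. If $\sqrt n\,\|C_{1:n}^\nu-C_{1:n}\|=o_\Pr(1)$ for i.i.d.\ observations from every copula satisfying Condition~\ref{cond:pd}, then Condition~\ref{cond:mom} holds.
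\end{thm}

\section{Necessary and sufficient conditions for weak convergence}
\label{sec:wc}

Under Condition~\ref{cond:B}, let $L(\bm u)$ be the support of the Gaussian vector $\Bb_C^\flat(0,1,\bm u)$. It is a linear subspace of $\R^{J(\bm u)}$. For i.i.d.\ data, it is the range of the covariance matrix of the indicators $\1(U_{1j}\le u_j)$, $j\in\{1,\dots,d\}$.

\begin{cond}[Strict directional differentiability]
\label{cond:S}
For every $\bm u\in[0,1]^d$ and $\bm b\in L(\bm u)$, the quotient $\{C(\bm v+r\bm b)-C(\bm v)\}/r$ has a limit $\dot C(\bm u;\bm b)$ as $(\bm v,r)\to(\bm u,0)$ with $\bm v\in[0,1]^d$ and $r\neq0$.
\end{cond}

Because $\bm v$ is allowed to move, $\dot C(\bm u;\bm b)$ is linear in $\bm b$. By the mean value theorem, Condition~\ref{cond:pd} implies Condition~\ref{cond:S}, with $\dot C(\bm u;\bm b)=\sum_{j\in J(\bm u)}\dot C_j(\bm u)b_j$. Taking $\bm b=\bm e_j$ shows that the two conditions coincide when
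\begin{equation}
\label{eq:full}
L(\bm u)=\R^{J(\bm u)}\qquad\text{for all }\bm u\in[0,1]^d .
\end{equation}
The results of this section are proven in Appendix~\ref{app:wc}.

\begin{thm}[Weak convergence of $\Cb_n$ and $\Cb_n^\nu$]
\label{thm:wc}
Assume Condition~\ref{cond:B}.
\begin{enumerate}
\item[(i)] Each of $\Cb_n$ and $\Cb_n(0,1,\cdot)$ has a continuous weak limit if and only if Condition~\ref{cond:S} holds. In that case $\Cb_n\leadsto\Cb_C$, where $\Cb_C(s,t,\bm u)=\Bb_C(s,t,\bm u)-\dot C\{\bm u;\Bb_C^\flat(s,t,\bm u)\}$.
\item[(ii)] Assume in addition Condition~\ref{cond:var} with $\gamma=1$ and Condition~\ref{cond:loc}. Then $\Cb_n^\nu(0,1,\cdot)$ has a continuous weak limit if and only if Condition~\ref{cond:S} holds and $\|H_n\|\to0$. For aperiodic $\bm Z$, this happens if and only if Conditions~\ref{cond:Z} and~\ref{cond:S} both hold, and then $\Cb_n^\nu\leadsto\Cb_C$.
\end{enumerate}
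\end{thm}

\begin{cor}[Necessity of Segers' condition]
\label{cor:pd}
In the setting of Theorem~\ref{thm:wc}(ii), suppose either that~\eqref{eq:full} holds, or that the observations are i.i.d.\ and $\bm Z$ is aperiodic. Then each of $\Cb_n^\nu$ and $\Cb_n^\nu(0,1,\cdot)$ has a continuous weak limit if and only if Condition~\ref{cond:pd} holds. In particular, for i.i.d.\ observations, $\sqrt n(C_{1:n}^\Beta-C)$ converges weakly in $\ell^\infty([0,1]^d)$ if and only if Condition~\ref{cond:pd} holds.
\end{cor}

Under~\eqref{eq:full}, the corollary also covers $\Cb_n$ itself, by taking $\bm Z=\bm0$.

\begin{remark}
Consider i.i.d.\ data from $C(u_1,u_2)=\min(u_1,u_2)$. At $\bm u=(a,a)$, $0<a<1$, the space $L(\bm u)$ is the diagonal. Hence Condition~\ref{cond:S} holds, while Condition~\ref{cond:Z} fails. The classical process converges (to zero), and the empirical beta copula process does not converge. For the data-adaptive estimators of Remark~\ref{rem:examples}, $Z_1=Z_2$, so that $D_{\bm u}\bm Z\in L(\bm u)$ for all $\bm u$. Dominated convergence then gives $H_n(\bm u_n)\to\Ex\,\dot C(\bm u;D_{\bm u}\bm Z)=0$ whenever $\bm u_n\to\bm u$, and their processes $\Cb_n^\nu(0,1,\cdot)$ do converge to zero. So aperiodicity cannot be dropped from Theorem~\ref{thm:Z}(iii), and data-adaptive smoothing can improve on the empirical beta copula already at first order.
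\end{remark}

\section{Optimal almost sure rates}
\label{sec:rates}

For $t>0$, define the second-order modulus
\[
\omega_C(t)=\sup\big\{|C(\bm u+\bm h)-2C(\bm u)+C(\bm u-\bm h)|:\ \bm u\pm\bm h\in[0,1]^d,\ |h_j|\le t\varphi(u_j)\text{ for all }j\big\}.
\]
Let $B_nC$ be the Bernstein polynomial of $C$ of degree $n$ in each variable. The next theorem and its corollary are proven in Appendix~\ref{app:rates}.

\begin{thm}[Rates for an arbitrary copula]
\label{thm:rates}
Let the observations be i.i.d.\ with any copula $C$, let $\kappa>0$ and $\gamma\in(0,2)$, and put
\[
\rho_n=\sqrt n\,\omega_C(n^{-\gamma/2})+n^{-\gamma/4}(\log n)^{1/2}.
\]
There is a constant $K=K(d,\kappa,\gamma)$ such that the inequalities below hold almost surely for all large $n$.
\begin{enumerate}
\item[(i)] For all smoothing distributions satisfying Condition~\ref{cond:var} with constants $\kappa$ and $\gamma$, $\sqrt n\,\|C_{1:n}^\nu-C_{1:n}\|\le K\rho_n$. If $\gamma\le1$, then also $\|\Cb_n^\nu-\Cb_n\|\le K\rho_n$.
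\item[(ii)] For some such smoothing distributions, which are nonrandom, $\sqrt n\,\|C_{1:n}^\nu-C_{1:n}\|\ge\rho_n/K$.
\item[(iii)] For the empirical beta copula,
\[
\frac1K\le\frac{\|C_{1:n}^\Beta-C_{1:n}\|}{\|B_nC-C\|+n^{-3/4}(\log n)^{1/2}}\le K .
\]
\end{enumerate}
\end{thm}

\begin{cor}[Stute's representation]
\label{cor:stute}
Let the observations be i.i.d.\ and let Condition~\ref{cond:pd} hold. Assume, as in \cite{Seg12,Koj22}, that each $\ddot C_{ij}=\partial^2C/\partial u_i\partial u_j$ exists and is continuous on $V_i\cap V_j$, with $|\ddot C_{ij}(\bm u)|\le M\min\{\varphi(u_i)^{-2},\varphi(u_j)^{-2}\}$ for some constant $M$. Then $\omega_C(t)\le2d^2Mt^2$. Under Condition~\ref{cond:var} with any $\gamma\ge1$, almost surely,
\[
\sup_{\bm u\in[0,1]^d}\Big|\Cb_n^\nu(0,1,\bm u)-\Bb_n(0,1,\bm u)+\sum_{j\in J(\bm u)}\dot C_j(\bm u)\Bb_n(0,1,\bm u^{(j)})\Big|=O\{n^{-1/4}(\log n)^{1/2}(\log\log n)^{1/4}\}.
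\]
Moreover, $\|C_{1:n}^\Beta-C_{1:n}\|$ is almost surely of exact order $n^{-3/4}(\log n)^{1/2}$.
\end{cor}

Under the same assumptions, \cite{Koj22} gives this rate in Stute's representation only for $\gamma>5/4$. It gives $O(n^{-1/6})$ for $\gamma=1$, which is the exponent of all the estimators in Remark~\ref{rem:examples}.

\section{Concluding remarks}

The equivalence theorem of \cite{KojYi22} does not require weak convergence of the classical process. Its other two hypotheses can each be replaced by an exact one, and its rate is now known up to constants for every copula in the i.i.d.\ case. For the empirical beta copula of an i.i.d.\ sample, Segers' condition is more than the equivalence requires, but it is exactly what weak convergence requires.

Some questions are not settled here. Theorems~\ref{thm:Z} and~\ref{thm:mom} each relax one hypothesis while keeping the other, and we do not claim that Conditions~\ref{cond:Z} and~\ref{cond:mom} together imply~\eqref{eq:equiv}. The constants in Theorem~\ref{thm:rates} are not identified. Rates for dependent data and weighted norms as in \cite{BerSeg18} are not considered.

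\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{Proof of Proposition~\ref{prop:exp}}
\label{app:exp}

In the appendices, $K$ is a constant that may change from line to line. For a substretch $\Xc_{k:l}$ of length $m$, let $G$ be the empirical d.f.\ of $\bm U_k,\dots,\bm U_l$ and $G_1,\dots,G_d$ its margins. Put $A=m(G-C)$ and $\osc(A,r)=\sup_{|\bm v-\bm w|\le r}|A(\bm v)-A(\bm w)|$. Almost surely, the $\bm U_i$ lie in $(0,1)^d$ and have the same ranks as the $\bm X_i$. Let $\mu\ge1$ be the largest multiplicity of a value in a component sample. Since $\mu$ is the size of a jump of $A$, we have $\mu\le\osc(A,r)\le2\|A\|$ for all $r>0$.

We say that $(\bm u,\bm v)\in[0,1]^{2d}$ is a \emph{matched pair} if $|G_j(v_j)-u_j|\le\mu/m$ for all $j$. Every $\bm u$ is matched to some $\bm v$ (take empirical quantiles), and every $\bm v$ to some $\bm u$ (take $u_j=G_j(v_j)$). For a matched pair, the sets $\{i:G_j(U_{ij})\le u_j\}$ and $\{i:U_{ij}\le v_j\}$ are nested, and both have cardinality within $\mu$ of $mu_j$. Therefore
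\begin{equation}
\label{eq:match}
|mC_{k:l}(\bm u)-A(\bm v)-mC(\bm v)|\le2d\mu,\qquad|m(\bm v-\bm u)+A^\flat(\bm v)|\le d\mu .
\end{equation}

\begin{proof}[\bf Proof of Proposition~\ref{prop:exp}]
Under Condition~\ref{cond:B}, $\Bb_n$ is bounded in probability, is asymptotically equicontinuous, and vanishes when $s=t$. Thus, when $\eta$ is small and $n$ is large, $n^{-1/2}\max_{m\le\eta n}\|A\|$ and $n^{-1/2}\max_{k\le l}\osc(A,\eta)$ are small with high probability. Let $r_{k:l}\ge0$ be random numbers with $\max_{m\ge\eta n}r_{k:l}=o_\Pr(1)$ for each $\eta>0$. Treating $m\le\eta n$ and $m>\eta n$ separately, we get
\begin{equation}
\label{eq:split}
\max_{k\le l}\big\{\osc(A,r_{k:l})+\min(r_{k:l},1)\|A\|\big\}=o_\Pr(\sqrt n).
\end{equation}

By~\eqref{eq:match}, a matched pair satisfies $|\bm v-\bm u|\le r_{k:l}:=3d\|A\|/m$. Using~\eqref{eq:match} again and the Lipschitz property of $C$, we obtain, for all $\bm w\in[0,1]^d$,
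\[
\big|mC_{k:l}(\bm w)-A(\bm w)-mC\{\bm w-A^\flat(\bm w)/m\}\big|\le(4d+1)\osc(A,r_{k:l}).
\]
Replacing $A(\bm w)$ and $A^\flat(\bm w)$ on the left by $A(\bm u)$ and $A^\flat(\bm u)$ adds an error of at most $(d+1)\osc(A,|\bm w-\bm u|)$. By~\eqref{eq:first} and Markov's inequality,
\begin{equation}
\label{eq:markov}
\int\osc(A,|\bm w-\bm u|)\,\dd\nu_{\bm u}^{\Xc_{k:l}}(\bm w)\le\osc(A,m^{-1/4})+Km^{-1/4}\|A\|.
\end{equation}
Integrating over $\bm w$, dividing by $\sqrt n$ and applying~\eqref{eq:split} gives~\eqref{eq:exp}.

If $\Cb_n$ has a continuous weak limit, then \eqref{eq:split} and~\eqref{eq:markov} hold for $A=m(C_{k:l}-C)$. The second claim follows by integrating $mC_{k:l}=A+mC$, as in \cite{SegSibTsu17,KojYi22}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Z} and~\ref{thm:mom}}
\label{app:equiv}

Let $\bm v_q\in\R^d$ tend to $\bm v\in[0,1]^d$, and let $t_q>0$ tend to $0$. The functions
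\begin{equation}
\label{eq:tangent}
f_q(\bm y)=\{C(\bm v_q+t_q\bm y)-C(\bm v_q)\}/t_q,\qquad\bm y\in\R^{J(\bm v)},
\end{equation}
are $1$-Lipschitz and vanish at $\bm0$. Hence a subsequence converges locally uniformly. We call any such limit a \emph{tangent} of $C$.

\begin{lem}
\label{lem:tangent}
Under Condition~\ref{cond:Z}, all tangents are linear. Conversely, Condition~\ref{cond:Z} holds if all tangents obtained with scales of the form $t_q=n_q^{-1/2}$, $n_q\in\N$, are linear.
\end{lem}

\begin{proof}[\bf Proof]
The value of $C$ does not change when its argument is projected onto $[0,1]^d$. So, under Condition~\ref{cond:Z}, all second differences of a tangent $f$ along the coordinate axes vanish. Thus $f$ is affine in each variable, and hence a polynomial. Being Lipschitz and zero at $\bm0$, it is linear.

If Condition~\ref{cond:Z} fails, there are $\eps>0$, $h_q\downarrow0$, $\bm v_q\to\bm v$ and $j\in J(\bm v)$ with $|C(\bm v_q+h_q\bm e_j)-2C(\bm v_q)+C(\bm v_q-h_q\bm e_j)|\ge\eps h_q$. Take $n_q=\ip{h_q^{-2}}$. A corresponding tangent satisfies $|f(\bm e_j)+f(-\bm e_j)|\ge\eps$, so it is not linear.
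\end{proof}

\begin{proof}[\bf Proofs of Theorems~\ref{thm:Z}(i) and~\ref{thm:mom}(i)]
Condition~\ref{cond:mom} holds in both cases. Put $\bm a=\Bb_n^\flat(s,t,\bm u)/\ell_n$ under Condition~\ref{cond:B}, and $\bm a=\bm0$ under the alternative hypothesis. Apply Proposition~\ref{prop:exp} to $\nu$ and to Dirac measures. Uniformly in $(s,t,\bm u)$,
\begin{equation}
\label{eq:diff}
(\Cb_n^\nu-\Cb_n)(s,t,\bm u)=\ell_n\int\{C(\bm w-\bm a)-C(\bm u-\bm a)\}\,\dd\nu_{\bm u}^{\Xc_{k:l}}(\bm w)+o_\Pr(1).
\end{equation}
For $m\le\eta n$, the main term is at most $K\sqrt\eta$ in absolute value, by~\eqref{eq:first}. For $m>\eta n$, we have $\bm a=o_\Pr(1)$ uniformly, and $\ell_n\le\sqrt m$. It therefore suffices to prove that
\begin{equation}
\label{eq:bias}
\sqrt{m_q}\,\big\{\Ex\,C(\bm W_{\bm u_q}^{\bm x_q}-\bm a_q)-C(\bm u_q-\bm a_q)\big\}\to0
\end{equation}
for all deterministic sequences $m_q\to\infty$, $\bm x_q\in(\R^d)^{m_q}$, $\bm u_q\in[0,1]^d$ and $\bm a_q\to\bm0$.

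Passing to subsequences, we may assume that $\bm v_q=\bm u_q-\bm a_q$ tends to some $\bm v$, and that the functions~\eqref{eq:tangent} with $t_q=m_q^{-1/2}$ tend to a tangent $f$. Let $\bm Y_q$ be the projection of $\sqrt{m_q}(\bm W_{\bm u_q}^{\bm x_q}-\bm u_q)$ onto $\R^{J(\bm v)}$. By Condition~\ref{cond:mom}, the other coordinates tend to zero in mean. So the left side of~\eqref{eq:bias} equals $\Ex f_q(\bm Y_q)+o(1)$. By Lemma~\ref{lem:tangent}, $f$ is linear, whence $\Ex f(\bm Y_q)=0$. It remains to show that $\Ex|f_q-f|(\bm Y_q)\to0$.

In Theorem~\ref{thm:Z}, $\Ex|\bm Y_q|^2\le K$. Hence $\Ex|f_q-f|(\bm Y_q)\le\sup_{|\bm y|\le R}|f_q-f|(\bm y)+2K/R$ for every $R>0$, which suffices.

In Theorem~\ref{thm:mom}, $f(\bm y)=\sum_{j\in J(\bm v)}\dot C_j(\bm v)y_j$. Given $\eps>0$, Condition~\ref{cond:pd} provides $\delta>0$ such that $|f_q-f|(\bm y)\le\eps|\bm y|$ for $t_q|\bm y|\le\delta$ and large $q$. Thus $|f_q-f|(\bm y)\le\eps|\bm y|+2t_q|\bm y|^2/\delta$ for all $\bm y$. We conclude because $\Ex|\bm Y_q|\le K$ and $t_q\Ex|\bm Y_q|^2\to0$ by Condition~\ref{cond:mom}.
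\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Z}(ii) and (iii)]
Take $(s,t)=(0,1)$ in~\eqref{eq:diff} and write $\bm a=\bm a(\bm u)$. By Condition~\ref{cond:loc}, \eqref{eq:phi} and $\|\bm a\|=o_\Pr(1)$,
\[
\sqrt n\,\{C_{1:n}^\nu(\bm u)-C_{1:n}(\bm u)\}=H_n\{\bm u-\bm a(\bm u)\}+o_\Pr(1)
\]
uniformly in $\bm u$. The value of $H_n$ does not change under projection onto $[0,1]^d$, which gives the inequality ``$\le$'' in~(ii).

For the reverse inequality, let $\bm v\in[0,1]^d$ and $\bm u=\bm v+\bm a(\bm v)$. This point is either $\bm v$ or $(G_1(v_1),\dots,G_d(v_d))$, so it lies in $[0,1]^d$. Asymptotic equicontinuity gives $\sqrt n\,|\bm u-\bm a(\bm u)-\bm v|=\sqrt n\,|\bm a(\bm v)-\bm a(\bm u)|=o_\Pr(1)$, uniformly in $\bm v$. Since
\[
|H_n(\bm y)-H_n(\bm v)|\le2\sqrt n\,|\bm y-\bm v|+|\bm y-\bm v|^{1/2}\,\Ex|\bm Z|,
\]
part~(ii) follows.

For~(iii), it remains to derive Condition~\ref{cond:Z} from $\|H_n\|\to0$. Let $f$ be a tangent at $\bm v$ with scales $t_q=n_q^{-1/2}$, and put $J=J(\bm v)$. For $\bm y\in\R^J$,
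\[
\Ex f_q(\bm y+D_{\bm v}\bm Z)-f_q(\bm y)=H_{n_q}(\bm v_q+t_q\bm y)+o(1)\to0 .
\]
By dominated convergence, $\Ex f(\bm y+D_{\bm v}\bm Z)=f(\bm y)$. For fixed $\bm z\in\R^J$, the bounded continuous function $g=f(\cdot+\bm z)-f$ satisfies the same equation. The Choquet--Deny theorem \cite{ChoDen60} states that a bounded continuous solution of $\Ex g(\cdot+\bm Y)=g$ has every point of the support of $\bm Y$ as a period. As $D_{\bm v}$ maps $\R^d$ onto $\R^J$, the support of $D_{\bm v}\bm Z$ generates a dense subgroup of $\R^J$. So $g$ is constant, that is, $f(\bm y+\bm z)=f(\bm y)+f(\bm z)$. Hence $f$ is linear, and Lemma~\ref{lem:tangent} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mom}(ii)]
Write $\bm W_{\bm u}^n$ and $\nu_{\bm u}^n$ for the smoothing vectors and laws at sample size $n$.

\emph{Step 1: the bias is negligible.} Let $C$ satisfy Condition~\ref{cond:pd}, so that $\Cb_n(0,1,\cdot)$ has a centered Gaussian continuous weak limit \cite{Seg12}. For any sequence $\bm u_n$,
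\[
\sqrt n(C_{1:n}^\nu-C_{1:n})(\bm u_n)=\Big\{\int\Cb_n(0,1,\cdot)\,\dd\nu_{\bm u_n}^n-\Cb_n(0,1,\bm u_n)\Big\}+\sqrt n\,\{\Ex\,C(\bm W_{\bm u_n}^n)-C(\bm u_n)\}.
\]
Along any subsequence on which $\bm u_n$ and $\nu_{\bm u_n}^n$ converge, the first term tends in law to a centered Gaussian variable. The second term is deterministic, and the sum tends to zero in probability. This forces the second term to tend to zero.

\emph{Step 2: reduction to one dimension.} Let $f$ and $g$ be Lipschitz on $[0,1]$, continuously differentiable on $(0,1)$, and zero at $0$ and $1$. For $\eps=0$ and for small $\eps>0$, the function $\{u_1u_2+\eps f(u_1)g(u_2)\}u_3\cdots u_d$ is a copula satisfying Condition~\ref{cond:pd}. Step~1 with $u_3=\dots=u_d=1$ gives
\[
\sqrt n\sup_{u_1,u_2}\big|\Ex f(W_{1,u_1}^n)g(W_{2,u_2}^n)-f(u_1)g(u_2)\big|\to0 .
\]
Take $f=g=\varphi^2$ and $u_1=u_2=1/2$. As $\varphi(w_1)^2\varphi(w_2)^2\le1/16-(w_2-1/2)^2/4$, we get $\sqrt n\,\Var(W_{2,1/2}^n)\to0$. Next take $u_2=1/2$ and $g=1$ on $[1/4,3/4]$. Chebyshev's inequality shows that, uniformly in $u$,
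\[
\sqrt n\,\{\Ex f(W_{1,u}^n)-f(u)\}=\int_0^1f'k_{n,u}\to0,\qquad k_{n,u}(x)=\sqrt n\,\{\Pr(W_{1,u}^n>x)-\1(u>x)\}.
\]
The left side vanishes for affine $f$. So the convergence holds whenever $f'$ is bounded and continuous on $(0,1)$.

\emph{Step 3: the three requirements.} The choice $f(x)=x^2$ gives the requirement on the variances. Since $\int|k_{n,u}|=\sqrt n\,\Ex|W_{1,u}^n-u|$, the uniform boundedness principle on the continuous functions on $[0,1]$ gives~\eqref{eq:first}.

Suppose that the last requirement fails along $n_q\to\infty$ and $u_q\to0$; the case $u_q\to1$ is symmetric. Write $k_q=k_{n_q,u_q}$. Then $k_q\le0$ on $(0,u_q)$ and $\int_0^{u_q}|k_q|=\frac12\int|k_q|\ge4\eps$ for some $\eps>0$. Choose continuous functions $0\le g_q\le1$ with compact support in $(0,u_q)$ such that $|\int g_qk_q|\ge3\eps$. By Step~2, we may pass to a subsequence along which the supports are disjoint, $|\int\sum_{p<q}g_pk_q|\le\eps$, and $\sqrt{n_q}\,u_p\le\eps$ for all $p>q$. Then $f'=\sum_pg_p$ is bounded and continuous on $(0,1)$, and $|\int f'k_q|\ge\eps$ for all $q$. This contradicts Step~2. The other coordinates are treated in the same way.
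\end{proof}

\section{Proofs of Theorem~\ref{thm:wc} and Corollary~\ref{cor:pd}}
\label{app:wc}

\begin{lem}
\label{lem:osc}
In the setting of Theorem~\ref{thm:wc}(ii), suppose that $\Cb_n^\nu(0,1,\cdot)$ has a continuous weak limit. Fix $\bm u\in[0,1]^d$ and $\bm b\in L(\bm u)$, let $N_\delta=\{\bm v\in[0,1]^d:|\bm v-\bm u|\le\delta\}$, and put
\[
T_n(\bm v)=\sqrt n\,\big[\Ex\,C\{\bm v+(\bm b+D_{\bm u}\bm Z)/\sqrt n\}-C(\bm v)\big].
\]
Then $\lim_{\delta\downarrow0}\limsup_{n}\sup_{\bm v,\bm v'\in N_\delta}|T_n(\bm v)-T_n(\bm v')|=0$.
\end{lem}

\begin{proof}[\bf Proof]
We omit the arguments $(0,1)$. By~\eqref{eq:exp}, Condition~\ref{cond:loc} and~\eqref{eq:phi}, there is $R_n=o_\Pr(1)$ such that, for all $\delta$ and $\bm v\in N_\delta$,
\[
|\Cb_n^\nu(\bm v)-\Bb_n(\bm v)-T_n(\bm v)|\le|\Bb_n^\flat(\bm v)+\bm b|+\delta^{1/2}\Ex|\bm Z|+R_n .
\]
Let $\eps>0$. Since $-\bm b\in L(\bm u)$, the portmanteau theorem gives $p:=\liminf_n\Pr\{|\Bb_n^\flat(\bm u)+\bm b|<\eps\}>0$. For small $\delta$ and large $n$, outside an event of probability at most $p/2$, both $R_n$ and the oscillations of $\Cb_n^\nu$, $\Bb_n$ and $\Bb_n^\flat$ on $N_\delta$ are at most $\eps$. So, for each large $n$, some outcome has all of these properties together with $|\Bb_n^\flat(\bm u)+\bm b|<\eps$. As $T_n$ is deterministic, its oscillation on $N_\delta$ is at most $8\eps+2\delta^{1/2}\Ex|\bm Z|$.
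\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:wc}]
\emph{Necessity in (i).} Apply Lemma~\ref{lem:osc} to Dirac measures, with $\bm Z=\bm0$. Take $\delta$ small, $\bm v\in N_{\delta/2}$, and $r\ne0$ so small that the segment from $\bm v$ to $\bm v+r\bm b$ lies in $N_\delta$. By telescoping, $\{C(\bm v+r\bm b)-C(\bm v)\}/r$ is within $O(n^{-1/2})$ of an average of $\ip{|r|\sqrt n}$ values of $T_n$ on this segment. Letting $n\to\infty$, we see that two such quotients differ by at most the upper limit of the oscillation of $T_n$ on $N_\delta$. The Cauchy criterion yields Condition~\ref{cond:S}.

\emph{Sufficiency in (i).} We first show that, almost surely, $\Bb_C^\flat(s,t,\bm u)\in L(\bm u)$ for all $(s,t,\bm u)$ simultaneously. Let $g$ belong to the support of the law of $\Bb_C(0,1,\cdot)$ in the space of continuous functions. Then $g^\flat(\bm u)\in L(\bm u)$ for every $\bm u$, by continuity of $g\mapsto g^\flat(\bm u)$. Next, $\Bb_n(0,s,\cdot)=\sqrt{\ip{ns}/n}\,\Bb_{\ip{ns}}(0,1,\cdot)$, so that $\Bb_C(0,s,\cdot)$ has the law of $\sqrt s\,\Bb_C(0,1,\cdot)$. The claim follows for $\Bb_C(0,s,\cdot)$ with $s$ rational, then for all $s$ by continuity, and finally for $\Bb_C(s,t,\cdot)=\Bb_C(0,t,\cdot)-\Bb_C(0,s,\cdot)$.

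By Proposition~\ref{prop:exp}, $\Cb_n=\Phi_n(\Bb_n)+o_\Pr(1)$, where
\[
\Phi_n(g)(s,t,\bm u)=g(s,t,\bm u)+\ell_n\big[C\{\bm u-g^\flat(s,t,\bm u)/\ell_n\}-C(\bm u)\big].
\]
Let $g_n\to g$ uniformly, where $g$ is continuous, vanishes when $s=t$, and satisfies $g^\flat(s,t,\bm u)\in L(\bm u)$ everywhere. Let $(s_n,t_n,\bm u_n)\to(s,t,\bm u)$. We claim that
\[
\Phi_n(g_n)(s_n,t_n,\bm u_n)\to\Phi(g)(s,t,\bm u):=g(s,t,\bm u)-\dot C\{\bm u;g^\flat(s,t,\bm u)\}.
\]
If $s=t$, this follows from $|\Phi_n(g_n)|\le|g_n|+|g_n^\flat|$. If $s<t$, then $\ell_n(s_n,t_n)\to\infty$. The Lipschitz property lets us replace $g_n^\flat(s_n,t_n,\bm u_n)$ by its limit, and Condition~\ref{cond:S} applies. On a compact index set, this mode of convergence implies that $\Phi(g)$ is continuous and that $\Phi_n(g_n)\to\Phi(g)$ uniformly. The extended continuous mapping theorem \cite[Theorem~1.11.1]{vanWel96} gives $\Cb_n\leadsto\Phi(\Bb_C)=\Cb_C$.

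\emph{Part (ii).} Suppose that $\Cb_n^\nu(0,1,\cdot)$ has a continuous weak limit. Fix $\bm u$ and apply Lemma~\ref{lem:osc} with $\bm b=\bm0$. Let $\psi$ be a smooth probability density with compact support in the interior of $N_\delta$. By dominated convergence,
\[
\int\psi\,T_n=\int C(\bm v)\sqrt n\,\Ex\{\psi(\bm v-D_{\bm u}\bm Z/\sqrt n)-\psi(\bm v)\}\,\dd\bm v\to-\int C(\bm v)\,\nabla\psi(\bm v)^\top D_{\bm u}\Ex(\bm Z)\,\dd\bm v=0 .
\]
Together with the lemma and the bound $|T_n-H_n|\le\delta^{1/2}\Ex|\bm Z|$ on $N_\delta$, this shows that $\lim_{\delta\downarrow0}\limsup_n\sup_{N_\delta}|H_n|=0$. By compactness, $\|H_n\|\to0$. Theorem~\ref{thm:Z}(ii) then shows that $\Cb_n(0,1,\cdot)$ has the same weak limit, so Condition~\ref{cond:S} holds by~(i). The converse and the aperiodic case follow from~(i) and Theorem~\ref{thm:Z}.
\end{proof}

\begin{lem}
\label{lem:full}
For i.i.d.\ observations, Condition~\ref{cond:Z} implies~\eqref{eq:full}.
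\end{lem}

\begin{proof}[\bf Proof]
Let $\bm U$ have d.f.\ $C$. If~\eqref{eq:full} fails at $\bm u$, some combination $\sum_jc_j\1(U_j\le u_j)$ is almost surely constant, with $c_j\ne0$ for some $j\in J(\bm u)$, say $j=1$. Partition the probability space into $2^{d-1}$ events $E$ according to the values of $\1(U_j\le u_j)$, $j\ge2$, and put $p_E(x)=\Pr(\{U_1\le x\}\cap E)$. By inclusion--exclusion and Condition~\ref{cond:Z}, the increments $p_E(u_1+h)-p_E(u_1)$ and $p_E(u_1)-p_E(u_1-h)$ differ by $o(h)$. One of them is zero, because $\1(U_1\le u_1)$ is almost surely constant on $E$. So both are $o(h)$. Summing over $E$ gives $h=o(h)$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:pd}]
Condition~\ref{cond:pd} implies Conditions~\ref{cond:Z} and~\ref{cond:S}, and hence $\Cb_n^\nu\leadsto\Cb_C$. Conversely, a continuous weak limit forces Condition~\ref{cond:S}, which is Condition~\ref{cond:pd} under~\eqref{eq:full}. In the i.i.d.\ aperiodic case, it also forces Condition~\ref{cond:Z}, and then~\eqref{eq:full} holds by Lemma~\ref{lem:full}. Finally, $\sqrt n(C_{1:n}^\Beta-C)$ has continuous trajectories, so any weak limit has them too.
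\end{proof}

\section{Proofs of Theorem~\ref{thm:rates} and Corollary~\ref{cor:stute}}
\label{app:rates}

The upper bounds rest on Lemmas~\ref{lem:jackson} and~\ref{lem:incr}, and the lower bounds additionally on Lemmas~\ref{lem:lower} and~\ref{lem:converse}. The observations are now i.i.d., so $\mu=1$ in~\eqref{eq:match}. A random vector $\bm Y$ is called \emph{$\sigma$-admissible at $\bm v$} if $\bm v+\bm Y\in[0,1]^d$, $\Ex\bm Y=\bm0$ and $\Var(Y_j)\le\sigma^2\varphi(v_j)^2$ for all $j$.

\begin{lem}
\label{lem:jackson}
There is $K=K(d)$ such that $|\Ex\,C(\bm v+\bm Y)-C(\bm v)|\le K(1+\sigma^2/t^2)\,\omega_C(t)$ for all $t>0$ and all $\bm Y$ that are $\sigma$-admissible at $\bm v$.
\end{lem}

\begin{proof}[\bf Proof]
Write $\omega=\omega_C(t)$, and let $Q$ be the box $\{\bm w\in[0,1]^d:|w_j-v_j|\le t\varphi(v_j)\text{ for all }j\}$. Suppose that $\bm y\pm\bm h\in Q$. We can write $y_j=v_j+\tau(c-v_j)$, where $\tau\in[0,1]$ and $c$ is an endpoint of the $j$th side of $Q$. By concavity of $\varphi$, $|h_j|\le|c-y_j|\le(1-\tau)t\varphi(v_j)\le t\varphi(y_j)$. So all second differences of $C$ within $Q$ are bounded by $\omega$. Whitney's inequality \cite{BruKal00} states that a continuous function on a box is within $K(d)$ times the supremum of its second differences of some affine function. Hence $|C-P|\le K\omega$ on $Q$ for some affine $P$.

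Let $\bm w\in[0,1]^d$ agree with $\bm v$ outside $J(\bm v)$, and put $R=R(\bm w)=\max_{j\in J(\bm v)}|w_j-v_j|/\{t\varphi(v_j)\}$. We claim that
\begin{equation}
\label{eq:growth}
|(C-P)(\bm w)|\le K(1+R^2)\,\omega .
\end{equation}
Only $R>1$ needs an argument. Let $g(\tau)$ be $C\{\bm v+\tau(\bm w-\bm v)\}$ minus its chord on $[0,1]$. For $\tau\in(0,1)$, let $s=\min\{\tau,1-\tau,\sqrt{1-\tau}/R\}$. By concavity of $\varphi^2$,
\[
s|w_j-v_j|\le t\sqrt{1-\tau}\,\varphi(v_j)\le t\varphi\{v_j+\tau(w_j-v_j)\}.
\]
So the central second difference of $g$ at $\tau$ with step $s$ is at most $\omega$ in absolute value. That of $\psi(\tau)=-(1-\tau)\log(1-\tau)$ is at most $-s^2/(1-\tau)$, since $-\psi''(\tau)=1/(1-\tau)$ is convex.

Let $M>R^2\omega$ and $F=\pm g-M\psi$, so that $F(0)=F(1)=0$. Suppose that $F$ has a positive maximum at $\tau$. Its second difference there is nonpositive and at least $-\omega+Ms^2/(1-\tau)$. This excludes $s=\sqrt{1-\tau}/R$. Thus $\tau-s=0$ or $\tau+s=1$, the second difference is at most $-F(\tau)$, and $F(\tau)\le\omega$. It follows that $|g|\le\omega+R^2\omega\psi$. As $\psi(\tau)\le\tau$, we get $|g(1/R)|\le(1+R)\omega$. On the other hand,
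\[
g(1/R)=(C-P)\{\bm v+(\bm w-\bm v)/R\}-(1-1/R)(C-P)(\bm v)-(C-P)(\bm w)/R,
\]
and the first two arguments lie in $Q$. This proves~\eqref{eq:growth}. The lemma follows because $\Ex P(\bm v+\bm Y)=P(\bm v)$ and $\Ex R(\bm v+\bm Y)^2\le d\sigma^2/t^2$.
\end{proof}

To move a smoothing vector from $\bm u$ to $\bm v$, we shrink it. Let $\Theta_{\bm u,\bm v}$ be the diagonal matrix with entries $\theta_j=\min\{v_j/u_j,(1-v_j)/(1-u_j)\}$ for $j\in J(\bm u)$, and $\theta_j=0$ otherwise. If $\bm Y$ is $\sigma$-admissible at $\bm u$, then $\Theta_{\bm u,\bm v}\bm Y$ is $\sigma$-admissible at $\bm v$. Indeed, $\theta_ju_j\le v_j$ and $\theta_j(1-u_j)\le1-v_j$, which gives both the support constraint and $\theta_j\varphi(u_j)\le\varphi(v_j)$. For a substretch of length $m$, put $\chi(r)=\sqrt{mr\log n}+\log n$.

\begin{lem}
\label{lem:incr}
There is $K=K(d)$ such that, almost surely for all large $n$, the following hold for all $1\le k\le l\le n$ and all matched pairs $(\bm u,\bm v)$. First,
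\begin{equation}
\label{eq:shift}
m|u_j-v_j|\le K\chi\big(\min\{\varphi(u_j)^2,\varphi(v_j)^2\}\big),\qquad j\in\{1,\dots,d\}.
\end{equation}
Next, if $\bm Y$ is $\sigma$-admissible at $\bm u$, then
\begin{gather}
\label{eq:transfer}
m\big|\{\Ex\,C_{k:l}(\bm u+\bm Y)-C_{k:l}(\bm u)\}-\{\Ex\,C(\bm v+\bm Y)-C(\bm v)\}\big|\le K\chi(\sigma),\\
\label{eq:shrink}
m\,\Ex|\bm Y-\Theta_{\bm u,\bm v}\bm Y|\le K\chi(\sigma^2),
\end{gather}
where expectations are over $\bm Y$ only. The bound~\eqref{eq:shrink} also holds with the roles of $\bm u$ and $\bm v$ exchanged.
\end{lem}

\begin{proof}[\bf Proof]
The difference $A(\bm w)-A(\bm w')$ is a sum of $m$ independent bounded centered variables with variance at most $|\bm w-\bm w'|$. Apply Bernstein's inequality, a union bound over all substretches and all pairs of points of $\{0,1/n,\dots,1\}^d$, and the Borel--Cantelli lemma. Almost surely for large $n$,
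\begin{equation}
\label{eq:bern}
|A(\bm w)-A(\bm w')|\le K\chi(|\bm w-\bm w'|)
\end{equation}
on this grid. If $\bm w$ lies in a grid cell with extreme corners $\bm w^-\le\bm w^+$, monotonicity gives $|A(\bm w)-A(\bm w^-)|\le|A(\bm w^+)-A(\bm w^-)|+d$. So \eqref{eq:bern} extends to $[0,1]^d$. We shall use that $\chi$ is concave and subadditive, and that $K\chi(r)\le mr/2+K'\log n$ for a constant $K'$ depending only on $K$.

The $j$th coordinate of $A^\flat(\bm v)$ vanishes when $v_j\in\{0,1\}$. Hence \eqref{eq:match} and~\eqref{eq:bern} give $m|u_j-v_j|\le K\chi\{\varphi(v_j)^2\}$. Since $\varphi(v_j)^2\le\varphi(u_j)^2+|u_j-v_j|$, the same bound holds with $\varphi(u_j)^2$. This is~\eqref{eq:shift}.

Let $(\bm w,\bm w')$ be another matched pair. By~\eqref{eq:match} and~\eqref{eq:bern},
\[
m|(\bm w'-\bm v)-(\bm w-\bm u)|\le K\chi(|\bm w'-\bm v|).
\]
Hence $|\bm w'-\bm v|\le2|\bm w-\bm u|+K(\log n)/m$, and so $\chi(|\bm w'-\bm v|)\le K\chi(|\bm w-\bm u|)$. The first inequality in~\eqref{eq:match} now yields
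\[
m|C_{k:l}(\bm w)-C_{k:l}(\bm u)-C(\bm v+\bm w-\bm u)+C(\bm v)|\le K\chi(|\bm w-\bm u|).
\]
Taking $\bm w=\bm u+\bm Y$ and using Jensen's inequality gives~\eqref{eq:transfer}.

Finally, for $j\in J(\bm u)$, we have $0\le1-\theta_j\le|u_j-v_j|/\varphi(u_j)^2$ and $\Ex|Y_j|\le\min\{\sigma\varphi(u_j),2\varphi(u_j)^2\}$. Combined with~\eqref{eq:shift}, these give $m(1-\theta_j)\Ex|Y_j|\le K(\sigma\sqrt{m\log n}+\log n)$. The other coordinates of $\bm Y$ vanish, so \eqref{eq:shrink} follows. The argument is symmetric in $\bm u$ and $\bm v$.
\end{proof}

Write $\nabla_h^3f(\bm u)=f(\bm u+3h\bm e_1)-3f(\bm u+2h\bm e_1)+3f(\bm u+h\bm e_1)-f(\bm u)$.

\begin{lem}
\label{lem:lower}
Let $\eps>0$, and let $N=N_n$ be integers with $n^\eps\le N\le n^{1-\eps}$ for large $n$. Almost surely for all large $n$, there is $\bm u\in[0,1]^d$ with $u_1\in[1/4,1/2]$ and $n|\nabla_{N/n}^3C_{1:n}(\bm u)|\ge\frac12\sqrt{\eps N\log n}$.
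\end{lem}

\begin{proof}[\bf Proof]
Let $(U'_i,U''_i)$, $i\in\{1,\dots,n\}$, be the pairs $(U_{i1},U_{i2})$ sorted by first coordinate. Let $S_p(y)$ count the indices $i\in((p-1)N,pN]$ with $U''_i\le y$. For $\bm u=((p-1)N/n,G_2(y),1,\dots,1)$,
\[
n\nabla_{N/n}^3C_{1:n}(\bm u)=S_{p+2}(y)-2S_{p+1}(y)+S_p(y).
\]
Condition on the pairs whose index is a multiple of $N$. The blocks are then independent. Up to order, the $N-1$ remaining pairs of block $p$ are i.i.d., with the law of $(U_{11},U_{12})$ restricted to the strip $(U'_{(p-1)N},U'_{pN})\times[0,1]$ and normalized. The second margin of this law is continuous. Let $y_p$ be its smallest median. Conditionally, $S_p(y_p)$ is a constant plus a Binomial$(N-1,1/2)$ variable $S$, and it is independent of $S_{p+1}(y_p)$ and $S_{p+2}(y_p)$.

Put $x=\frac12\sqrt{\eps N\log n}$. By symmetry of $S$ and Stirling's formula, for every real $c$,
\[
\Pr(|S-c|\ge x)\ge\Pr\{S-(N-1)/2\ge x\}=\exp\{-(2+o(1))x^2/N\}=n^{-\eps/2+o(1)}.
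\]
For large $n$, at least $n^\eps/13$ multiples $p$ of $3$ satisfy $(p-1)N/n\in[1/4,1/2]$. The corresponding triples of blocks are disjoint. So the probability that $|S_{p+2}(y_p)-2S_{p+1}(y_p)+S_p(y_p)|<x$ for all of them is at most $\exp(-n^{\eps/2+o(1)})$, which is summable.
\end{proof}

From now on, $\bm Z$ is standard normal and $\bm W_{\bm u}$ has independent scaled Binomial$(n,u_j)$ components. By \cite{Gol10}, the Wasserstein distance between a standardized sum of $n$ i.i.d.\ centered variables distributed as $\xi$ and the standard normal law is at most $\Ex|\xi|^3/\{\sqrt n\,(\Ex\xi^2)^{3/2}\}$. Centered Bernoulli variables satisfy $\Ex|\xi|^3\le\Ex\xi^2$. Hence, for a suitable coupling,
\begin{equation}
\label{eq:clt}
\Ex|\bm W_{\bm u}-\bm u-D_{\bm u}\bm Z/\sqrt n|\le d/n .
\end{equation}
The next lemma is deterministic. Its proof iterates the smoothing operator, as is done for strong converse inequalities \cite{DitIva93}. We use third differences because second differences would lose a logarithmic factor in this argument.

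\begin{lem}
\label{lem:converse}
There is $K=K(d)$ such that, for every sample of size $n\ge2$ without ties, all $0<h\le n^{-1/2}$ and all $\bm u\in[0,1]^d$ with $u_1\in[1/4,1/2]$,
\[
|\nabla_h^3C_{1:n}(\bm u)|\le K\{\|C_{1:n}^\Beta-C_{1:n}\|+(\log n)/n\}.
\]
\end{lem}

\begin{proof}[\bf Proof]
Put $f=C_{1:n}$ and $\delta=\|C_{1:n}^\Beta-C_{1:n}\|$. We have $|f(\bm x)-f(\bm y)|\le|\bm x-\bm y|+d/n$ on $\R^d$. By~\eqref{eq:clt}, $|\Ex f(\bm x+D_{\bm x}\bm Z/\sqrt n)-f(\bm x)|\le\delta+2d/n$ on $[0,1]^d$, and hence on $\R^d$ by projection.

Freeze the scale at $\bm u$ by setting $\Pc_ig(\bm x)=\Ex\,g(\bm x+\sqrt{i/n}\,D_{\bm u}\bm Z)$. Then $\Pc_i\Pc_1=\Pc_{i+1}$. With $g=f-\Pc_1f$, we therefore have $f=\sum_{i=0}^{n-1}\Pc_ig+\Pc_nf$. If $\bm x=\bm u+D_{\bm u}\bm y/\sqrt n$, the first inequality in~\eqref{eq:phi} gives $|\varphi(x_j)-\varphi(u_j)|\le|y_j|/\sqrt n$. Consequently,
\begin{equation}
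\label{eq:g}
|g(\bm u+D_{\bm u}\bm y/\sqrt n)|\le\delta+K(1+|\bm y|)/n,\qquad\bm y\in\R^d .
\end{equation}
As $\varphi(u_1)\ge1/3$, this yields $|\nabla_h^3g(\bm u)|\le K(\delta+1/n)$.

For $i\ge1$, let $\alpha=h\sqrt{n/i}/\varphi(u_1)\le3/\sqrt i$, and let $\phi$ be the density of $\bm Z$. Then
\[
\nabla_h^3\Pc_ig(\bm u)=\int g(\bm u+\sqrt{i/n}\,D_{\bm u}\bm z)\,\nabla_{-\alpha}^3\phi(\bm z)\,\dd\bm z,\qquad\int(1+|\bm z|)\,|\nabla_{-\alpha}^3\phi(\bm z)|\,\dd\bm z\le Ki^{-3/2}.
\]
By~\eqref{eq:g}, $|\nabla_h^3\Pc_ig(\bm u)|\le Ki^{-3/2}(\delta+\sqrt i/n)$. In the same way, $0\le f\le1$ gives $|\nabla_h^3\Pc_nf(\bm u)|\le Kn^{-3/2}$. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rates}]
Put $\sigma_m=\sqrt\kappa\,m^{-\gamma/2}$, $t=n^{-\gamma/2}$ and $r_n=n^{-1/2-\gamma/4}(\log n)^{1/2}$. For $m\le n$, both $\chi(\sigma_m)$ and $\chi(\sigma_m^2)$ are at most $Knr_n$.

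(i) Given $\bm u$, choose $\bm v$ matched to it, and let $\bm u+\bm Y$ have law $\nu_{\bm u}^{\Xc_{k:l}}$. Apply~\eqref{eq:transfer}, then~\eqref{eq:shrink}, and then Lemma~\ref{lem:jackson} to $\Theta_{\bm u,\bm v}\bm Y$. This gives
\[
m|C_{k:l}^\nu(\bm u)-C_{k:l}(\bm u)|\le K(m+\kappa m^{1-\gamma}n^\gamma)\,\omega_C(t)+Knr_n .
\]
If $m=n$ or $\gamma\le1$, then $m^{1-\gamma}n^\gamma\le n$. Division by $\sqrt n$ proves the claim.

(ii) We use two families of smoothing distributions. Let $\xi$ be a symmetric random sign.

For the first family, let $(\bm v,\bm h)$ attain the supremum defining $\omega_C(\sigma_n)$. Smooth at $\bm u$ with $\bm u+\xi\Theta_{\bm v,\bm u}\bm h$. This satisfies Condition~\ref{cond:var}, and its $j$th margin depends only on $u_j$. At a point $\bm u$ matched to $\bm v$, \eqref{eq:transfer} and~\eqref{eq:shrink} give
\[
\|C_{1:n}^\nu-C_{1:n}\|\ge\omega_C(\sigma_n)/2-K_1r_n
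\]
for some $K_1=K_1(d,\kappa,\gamma)$.

For the second family, let $N=\ip{n\sigma_n/3}$. Smooth with $\bm u+\xi(N/n)\bm e_1$ if $u_1\in[1/4,3/4]$ and $N/n\le1/4$, and do not smooth otherwise. Condition~\ref{cond:var} holds again. A third difference is a difference of two second differences. So Lemma~\ref{lem:lower}, with $\eps=\min(\gamma,2-\gamma)/3$, gives $\|C_{1:n}^\nu-C_{1:n}\|\ge r_n/K$.

At sample size $n$, use the first family if $\omega_C(\sigma_n)\ge4K_1r_n$, and the second one otherwise. In both cases $\|C_{1:n}^\nu-C_{1:n}\|\ge\{\omega_C(\sigma_n)+r_n\}/K$. Finally, Lemma~\ref{lem:jackson} applied to symmetric two-point laws shows that $\omega_C(t)\le K\omega_C(\sigma_n)$.

(iii) Here $\gamma=1$ and $r_n=n^{-3/4}(\log n)^{1/2}$. For a matched pair, \eqref{eq:shift} gives $|\bm u-\bm v|\le K\sqrt{(\log n)/n}$. By~\eqref{eq:clt} and~\eqref{eq:phi}, the Wasserstein distance between the laws of $\bm W_{\bm u}-\bm u$ and $\bm W_{\bm v}-\bm v$ is then at most $Kr_n$. Since $B_nC(\bm v)=\Ex\,C(\bm W_{\bm v})$, \eqref{eq:transfer} yields
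\[
|(C_{1:n}^\Beta-C_{1:n})(\bm u)-(B_nC-C)(\bm v)|\le Kr_n .
\]
Every $\bm u$ and every $\bm v$ occurs in a matched pair. Hence $\|C_{1:n}^\Beta-C_{1:n}\|$ and $\|B_nC-C\|$ differ by at most $Kr_n$. Lemmas~\ref{lem:lower} and~\ref{lem:converse}, with $N=\ip{\sqrt n}$ and $h=N/n$, give $\|C_{1:n}^\Beta-C_{1:n}\|\ge r_n/K$. These two facts prove~(iii).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:stute}]
Let $\bm u$ and $\bm h$ be as in the definition of $\omega_C(t)$. For $|r|<1$, concavity gives $\varphi(u_j+rh_j)^2\ge(1-|r|)\varphi(u_j)^2$. Therefore $|h_ih_j\ddot C_{ij}(\bm u+r\bm h)|\le Mt^2/(1-|r|)$ whenever $h_ih_j\ne0$. It follows that
\[
|C(\bm u+\bm h)-2C(\bm u)+C(\bm u-\bm h)|=\Big|\int_{-1}^1(1-|r|)\sum_{i,j:\,h_ih_j\neq0}h_ih_j\ddot C_{ij}(\bm u+r\bm h)\,\dd r\Big|\le2d^2Mt^2 .
\]
For $\gamma\ge1$, Theorem~\ref{thm:rates}(i) now gives $\sqrt n\,\|C_{1:n}^\nu-C_{1:n}\|=O\{n^{-1/4}(\log n)^{1/2}\}$ almost surely. Under the present assumptions, Proposition~4.2 of \cite{Seg12} is the displayed representation with $\Cb_n$ in place of $\Cb_n^\nu$. The triangle inequality transfers it to $\Cb_n^\nu$. Lastly, $\|B_nC-C\|=O(1/n)$ by Lemma~\ref{lem:jackson}, so the final claim follows from Theorem~\ref{thm:rates}(iii).
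\end{proof}

\end{document}
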